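\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\1}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\allowdisplaybreaks[2]
\title[A short proof of SK fluctuation bounds]{A short proof of the Aronow--Lopatto fluctuation bounds for the Sherrington--Kirkpatrick model}
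\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Aronow and Lopatto proved that, throughout the low-temperature phase of the zero-field Sherrington--Kirkpatrick model, the free energy has variance at least of order $N^{4/15}$ and at most of order $N^{7/15}$, and that its mean per spin falls short of the Parisi value by an amount between orders $N^{-11/12}$ and $N^{-2/3}$. We give a short proof of these bounds, uniformly down to zero temperature, and of the accompanying six-fifths tail estimate. Like the original proof, it takes the interval support of the Parisi measure as an input. The simplification comes from a direct inequality for the overlap of two replicas, a time change of the Parisi martingale, and a restart of the interpolation at an intermediate time.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

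In the Sherrington--Kirkpatrick (SK) model \cite{SK}, every pair among $N$ Ising spins interacts through an independent Gaussian coupling. The limit of the free energy was predicted by Parisi \cite{Parisi} and established by Guerra \cite{Guerra} and Talagrand \cite{Talagrand}. Auffinger and Chen found the corresponding formula for the ground-state energy \cite{ACground}. This paper concerns two errors at finite $N$ and zero external field: the fluctuation of the free energy about its mean, and the distance from the mean to its limit.

Above the critical temperature, the logarithm of the partition function has fluctuations of order one \cite{ALR}. At the critical point its variance is $\frac16\log N+O(1)$ \cite{DH}. At low temperature, Chatterjee bounded the variance by a multiple of $N/\log N$ \cite{Chatterjee}. The replica computations of Kondor \cite{Kondor} and of Parisi and Rizzo \cite{PR} suggest the much smaller order $N^{1/3}$, because they give a fifth-order dependence of the normalized logarithmic moments on the moment parameter. Talagrand related these moments to a Parisi problem with a prescribed atom at zero \cite{TalagrandLD}.

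Aronow and Lopatto \cite{AL} made that relation quantitative. Combining it with Lopatto's theorem on the support of the Parisi measure \cite{Lopatto}, they obtained polynomial upper and lower bounds on both errors, at every temperature below the critical one and for the ground state. Pei has since identified the constant in the fifth-order law at fixed temperature \cite{Pei}. Two preprints of OpenAI announce, also at fixed temperature, the sharp variance order $N^{1/3}$ and a limiting law \cite{OAIscale,OAIlaw}. We use none of the results of \cite{AL,Pei,OAIscale,OAIlaw}.

Our purpose is to prove the theorem of Aronow and Lopatto by a much shorter route. We keep their overall plan, and we reprove the parts of their argument that we need. Most of the length of \cite{AL} is spent on three tasks: passing from averaged to pointwise overlap concentration, proving a quantitative form of convexity for the Parisi functional, and locating the minimizer of an $N$-dimensional functional. We give a different argument for each. In particular, the proof computes no second variation, and it needs neither the reflected regularization of \cite[Section~7.4]{AL} nor the response, Fisher-information, and curvature estimates of \cite[Appendix~A]{AL}.

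\subsection{Main results}
For independent standard Gaussian variables $(g_{ij})_{i<j}$ and $\sigma\in\{-1,1\}^N$, let
\[
 H_N(\sigma)=\frac1{\sqrt N}\sum_{i<j}g_{ij}\sigma_i\sigma_j,\qquad
 X_{N,\beta}=\frac1\beta\log\sum_\sigma e^{\beta H_N(\sigma)},\qquad
 X_{N,\infty}=\max_\sigma H_N(\sigma).
\]
For $\beta<\infty$, a \emph{profile} is a nondecreasing right-continuous function $\gamma:[0,1]\to[0,\beta]$ with $\gamma(1)=\beta$. It is the distribution function of a measure $\mathrm d\gamma$ of mass $\beta$ on $[0,1]$. The Parisi functional and its constrained minimum are given by
\begin{equation}\label{eq:parisi}
 \begin{gathered}
 \partial_qu+\tfrac12\bigl(u_{xx}+\gamma(q)u_x^2\bigr)=0,\qquad
 u(1,x)=\beta^{-1}\log(2\cosh\beta x),\\
 \cP(\gamma)=u(0,0)-\frac12\int_0^1q\gamma(q)\dd q,\qquad
 E_\beta(\lambda)=\min_{\gamma\ge\lambda}\cP(\gamma).
 \end{gathered}
\end{equation}
In the usual normalization, the logarithmic partition function is $\beta X_{N,\beta}$ and the Parisi value is $\beta E_\beta(0)$. We set $E_\infty(0)=\lim_N\E X_{N,\infty}/N$, which is the zero-temperature Parisi value \cite{AC}.

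Let $\gamma_*$ be the unconstrained minimizer of $\cP$, which is unique \cite{ACunique}. The one structural fact that we assume, as \cite{AL} does, is \cite[Theorem~1.1]{Lopatto}: for every $\beta\in(1,\infty)$ there is $q_\beta\in(0,1)$ such that
\begin{equation}\label{eq:support}
 \supp\mathrm d\gamma_*=[0,q_\beta].
\end{equation}

We compare $E_\beta(\lambda)$ with
\[
 \psi_{N,\beta}(\lambda)=\frac1{N\lambda}\log\E e^{\lambda X_{N,\beta}}+\frac\lambda{4N},
 \qquad \psi_{N,\beta}(0)=\frac{\E X_{N,\beta}}N.
\]
The term $\lambda/(4N)$ accounts for the diagonal couplings, which are absent from $H_N$.

\begin{theorem}\label{thm:comparison}
For all $N\ge1$ and $0\le\lambda<\beta<\infty$,
\begin{equation}\label{eq:rough}
 0\le E_\beta(\lambda)-\psi_{N,\beta}(\lambda)
 \le C\min\{\beta,\ N^{-1/2},\ N^{-2/3}\lambda^{-1/3}\},
\end{equation}
with an absolute constant $C$. Given $\beta_0>1$, there are $C,\lambda_0>0$, depending only on $\beta_0$, such that
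\begin{equation}\label{eq:sharp}
 E_\beta(\lambda)-\psi_{N,\beta}(\lambda)\le CN^{-2/3}
 \qquad(\beta_0\le\beta<\infty,\ \ N^{-1/6}\le\lambda\le\lambda_0).
\end{equation}
\end{theorem}

The first estimate is \cite[Theorem~1.1]{AL} after division by $\beta$. The second leads to the main theorem.

\begin{theorem}\label{thm:main}
Given $\beta_0>1$, there are $c,C,N_0>0$ such that, for all $\beta\in[\beta_0,\infty]$ and $N\ge N_0$,
\begin{equation}\label{eq:main}
 \begin{gathered}
 cN^{4/15}\le\Var X_{N,\beta}\le CN^{7/15},\\
 cN^{-11/12}\le E_\beta(0)-\frac{\E X_{N,\beta}}N\le CN^{-2/3}.
 \end{gathered}
\end{equation}
\end{theorem}

The choice $\beta=\beta_0$ gives \cite[Theorem~1.4]{AL}, and $\beta=\infty$ gives \cite[Theorem~1.3]{AL}. We also recover the tail estimates \cite[Theorems~1.5 and~1.6]{AL}.

\begin{theorem}\label{thm:tails}
Given $\beta_0>1$, there are $c,C,x_0,N_0>0$ such that, for all $\beta\in[\beta_0,\infty]$, $N\ge N_0$, and $CN^{-2/3}\le x\le x_0$,
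\[
 e^{-CNx^{6/5}}\le\Prob\{X_{N,\beta}\ge N(E_\beta(0)+x)\}\le e^{-cNx^{6/5}}.
\]
\end{theorem}

The letters $c,C$ stand for positive constants that may change between occurrences. They are absolute in Sections~\ref{sec:interpolation} and~\ref{sec:overlap}, and they depend only on $\beta_0$ afterwards. Any other dependence is shown by subscripts.

\subsection{Ideas of the proof}
The proof has five steps. We indicate for each what comes from earlier work.

\medskip
\emph{Step 1: An interpolation with an arbitrary endpoint.}
As in \cite{AL}, we minimize Guerra's interpolating functional at finite $N$ and at each time. The derivative of the minimum is an integrated overlap variance, and minimality bounds the Hessian of the $N$-dimensional Parisi solution. We write the functional in the Hopf--Lax form of Mourrat \cite{MourratHJ} and of Mourrat and Panchenko \cite{MP}. This lets the interpolation end at an arbitrary profile.

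\medskip
\emph{Step 2: Concentration of the overlap.}
Let $m_q$ be the conditional mean of the spin $\sigma$ at level $q$. A key observation of \cite{AL} is that the Brascamp--Lieb inequality makes averages of $|\sigma-m_q|^2$ over levels concentrate. We expand the overlap of two replicas around an earlier conditional mean. The overlap is then controlled directly by two such averages, one on each side of the branching level, and no error term depends on the variance being estimated. Optimizing the length of the averages gives \eqref{eq:rough}.

\medskip
\emph{Step 3: Stability of the scalar minimizer.}
The Parisi functional is a supremum over martingales \cite{MourratUn}, by a dual form of the control representation in \cite{ACunique}. To bound $\cP(\gamma)$ from below, we use the optimal martingale of $\gamma_*$, run with a different deterministic clock. Every term in the resulting bound is explicit. It shows that the constraint $\gamma\ge\lambda$ costs at least $c\lambda^5$, and that the low quantiles of every near-minimizer are small.

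\medskip
\emph{Step 4: Restarting the interpolation.}
The factor $\lambda^{-1/3}$ in \eqref{eq:rough} disappears if the low quantiles of the minimizer at each time $t$ are small. We apply the rough estimate to a second interpolation, which runs over $[0,t]$ and ends at that minimizer. Completing a square shows that the minimizer, once rescaled, is close in $L^2$ to a near-minimizer of the scalar functional. Step~3 then applies and gives \eqref{eq:sharp}.

\medskip
\emph{Step 5: From moments to fluctuations.}
For $\lambda$ above a multiple of $N^{-2/15}$, the cost $\lambda^5$ exceeds the error $N^{-2/3}$. Theorems~\ref{thm:main} and~\ref{thm:tails} then follow by the convexity and log-concavity arguments of \cite{AL}, which we include.

\section{The optimized interpolation}\label{sec:interpolation}

This section constructs the interpolation and proves Proposition~\ref{prop:hopf-lax}, which gives its derivative and the optimality conditions at a minimizer. Fix $N\ge1$ and $0<\beta<\infty$.

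\subsection{The $N$-dimensional Parisi equation}
Write $z=(x,J)\in\R^N\times\R^{N\times N}$ and $a_\sigma=(\sigma,\sigma\sigma^T/\sqrt{2N})$. Given a profile $\gamma$, consider
\begin{equation}\label{eq:pde}
 \partial_qU+\tfrac12\bigl(\Delta_xU+\gamma(q)|\nabla_xU|^2\bigr)=0,\qquad
 U(1,z)=\frac1\beta\log\sum_\sigma e^{\beta a_\sigma\cdot z}.
\end{equation}
For given $J$ and a Brownian motion $B$ in $\R^N$, let $Z_q=(Y_q,J)$, where
\[
 \mathrm dY_q=\gamma(q)\nabla_xU(q,Z_q)\dd q+\mathrm dB_q,\qquad Y_0=0.
\]
Given the whole path, sample $\sigma$ with probability $\exp\{\beta a_\sigma\cdot Z_1-\beta U(1,Z_1)\}$. The symbols $\E_q$, $\Var_q$, and $\Cov_q$ refer to conditioning on $J$ and $(Y_s)_{s\le q}$. The next lemma collects standard facts, whose scalar versions can be found in \cite{ACproperties,ACunique}.

\begin{lemma}\label{lem:pde}
Equation \eqref{eq:pde} has a solution $U=U_\gamma$ that is Lipschitz in $q$ and whose $z$-derivatives of each positive order are continuous and bounded uniformly in $\gamma$. It is convex in $z$, and
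\begin{equation}\label{eq:derivatives}
 \nabla_zU(q,Z_q)=\E_qa_\sigma,\qquad
 \nabla_z^2U(q,Z_q)=\gamma(q)\Cov_q(a_\sigma)+\int_{(q,1]}\E_q\Cov_s(a_\sigma)\dd\gamma(s).
\end{equation}
For any other profile $\tilde\gamma$, uniformly in $J$,
\begin{equation}\label{eq:variation}
 (U_{\tilde\gamma}-U_\gamma)(0,0,J)
 =\frac12\int_0^1(\tilde\gamma-\gamma)(q)\,\E_0|\nabla_xU_\gamma(q,Z_q)|^2\dd q
 +O_{N,\beta}\bigl(\|\tilde\gamma-\gamma\|_{L^1}^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\gamma$ is a step function. The Cole--Hopf formula gives a solution with bounded $z$-derivatives of every positive order. Let $\cL=\partial_q+\frac12\Delta_x+\gamma\nabla_xU\cdot\nabla_x$. If $\partial$ is the derivative in a fixed direction of $z$, then
\[
 \cL\,\partial U=0,\qquad \cL\,\partial^2U=-\gamma|\nabla_x\partial U|^2 .
\]
Let $\xi$ be the component of $a_\sigma$ in that direction. At $q=1$ we have $\partial U=\E_1\xi$ and $\partial^2U=\beta\Var_1\xi$. By It\^o's formula, $\partial U(q,Z_q)$ is the martingale $\E_q\xi$. If $A$ is its quadratic variation, then
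\[
 \partial^2U(q,Z_q)=\E_q\Bigl[\beta\Var_1\xi+\int_q^1\gamma\dd A\Bigr],\qquad
 \Var_s\xi=\E_s\bigl[\Var_1\xi+A_1-A_s\bigr].
\]
Fubini's theorem gives \eqref{eq:derivatives}. The diffusion may be started at any $(q,z)$, so $U$ is convex in $z$ and its first two derivatives are bounded uniformly in $\gamma$.

For $k\ge3$, the expression $\cL D_z^kU$ consists of terms linear in $D_z^kU$, with coefficients from $\gamma D_z^2U$, and of products of lower derivatives. Induction and Gronwall's inequality bound $D_z^kU$ uniformly in $\gamma$. For two step profiles, the difference $V=U_{\tilde\gamma}-U_\gamma$ vanishes at $q=1$ and satisfies
\begin{equation}\label{eq:difference}
 \cL V+\tfrac12\gamma|\nabla_xV|^2=-\tfrac12(\tilde\gamma-\gamma)|\nabla_xU_{\tilde\gamma}|^2 .
\end{equation}
Thus $D_z^kV$ solves a linear equation with bounded drift and a source bounded by a multiple of $|\tilde\gamma-\gamma|+\sum_{j\le k}|D_z^jV|$. Gronwall's inequality gives $\|D_z^kV\|_\infty\le C_{k,N,\beta}\|\tilde\gamma-\gamma\|_{L^1}$ for all $k\ge0$.

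This estimate defines $U_\gamma$ for every profile by step approximation. The limit and its $z$-derivatives obey the same bounds and the same equations, integrated in $q$. It\^o's formula therefore still applies, and the preceding computations remain valid. Finally, \eqref{eq:variation} follows from It\^o's formula for $V(q,Z_q)$, equation \eqref{eq:difference}, and the bound on $\nabla_xV$.
\end{proof}

\subsection{The tilted law and two derivatives}
Fix $0<\lambda<\beta$, and let $\cA$ be the set of profiles with $\gamma\ge\lambda$. For $\gamma\in\cA$, put
\[
 \nu=\mathrm d\gamma-\lambda\delta_0,\qquad Q(v)=\inf\{q:\gamma(q)\ge v\}.
\]
The quantile function $Q$ is left-continuous, satisfies $\gamma(Q(v))\ge v$, and maps Lebesgue measure on $(\lambda,\beta)$ to $\nu$. We write $\|\cdot\|$ for the norm of $L^2(\lambda,\beta)$.

Let $\mathsf g$ be an $N\times N$ matrix with independent standard Gaussian entries. For $0\le t\le1$, set
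\[
 \Psi_t(\gamma)=\frac1{N\lambda}\log\E\exp\bigl\{\lambda U_\gamma(0,0,\sqrt t\,\mathsf g)\bigr\}-\frac{\beta(1+t)}4 .
\]
At $t=0$ the equation separates into $N$ copies of \eqref{eq:parisi}, and $\int_0^1q\gamma\dd q=(\beta-\|Q\|^2)/2$. For the constant profile $\beta$, the Cole--Hopf formula gives $U(0,z)=U(1,z)+\beta N/2$. Moreover, the process $\sigma^T\mathsf g\sigma/\sqrt{2N}$ is distributed as $H_N(\sigma)$ plus one independent centered Gaussian variable of variance $1/2$. Hence
\begin{equation}\label{eq:endpoints}
 \Psi_0(\gamma)+\tfrac14\|Q\|^2=\cP(\gamma),\qquad \Psi_1(\beta)=\psi_{N,\beta}(\lambda).
\end{equation}

Given $t$ and $\gamma$, sample $J$ from the law of $\sqrt t\,\mathsf g$ tilted by $e^{\lambda U(0,0,J)}$, and then sample $Y$ and $\sigma$ as above. Expectations of functions of $(J,Y,\sigma)$ refer to this law. Define
\[
 m_q=\nabla_xU(q,Z_q)=\E_q\sigma,\quad
 H_q=\nabla_x^2U(q,Z_q),\quad
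 C_q=\Cov_q(\sigma),\quad
 R_q=\frac{\sigma^1\cdot\sigma^2}N,
\]
where, given $J$ and $(Y_s)_{s\le q}$, the replicas $\sigma^1,\sigma^2$ are independent copies of $\sigma$. Let $\Gamma(q)=\E R_q=\E|m_q|^2/N$. By \eqref{eq:derivatives} and $\mathrm dm_q=H_q\dd B_q$,
\begin{equation}\label{eq:basic}
 0\preceq\gamma(q)C_q\preceq H_q,\qquad \Gamma'(q)=\frac1N\E\Tr H_q^2,
\end{equation}
and $\Gamma'$ is continuous. We have $\Gamma(0)=0$ because $U$ is even in $x$, and $\Gamma(1)<1$ because every configuration has positive Gibbs weight.

\begin{lemma}\label{lem:two-derivatives}
For $\gamma,\tilde\gamma\in\cA$ and $0\le\varepsilon\le1$,
\begin{align}
 \Psi_t\bigl(\gamma+\varepsilon(\tilde\gamma-\gamma)\bigr)-\Psi_t(\gamma)
 &=-\frac\varepsilon2\int\Bigl(\int_0^q\Gamma\Bigr)(\tilde\nu-\nu)(\mathrm dq)+O_{N,\beta}(\varepsilon^2),\label{eq:profile-derivative}\\
 \partial_t\Psi_t(\gamma)&=-\frac14\int_\lambda^\beta\E R_{Q(v)}^2\dd v.\label{eq:time-derivative}
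\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:variation}, the first-order term in \eqref{eq:profile-derivative} is $\frac\varepsilon2\int(\tilde\gamma-\gamma)\Gamma\dd q$. Integrate by parts, using that $\tilde\nu-\nu$ has total mass zero.

The heat equation in $J$ gives
\[
 \partial_t\Psi_t(\gamma)=\frac1{2N}\E\bigl[(\Delta_JU+\lambda|\nabla_JU|^2)(0,Z_0)\bigr]-\frac\beta4 .
\]
The $J$-components of $a_{\sigma^1}$ and $a_{\sigma^2}$ have inner product $NR_q^2/2$. By \eqref{eq:derivatives}, the expectation equals
\[
 \frac N2\int_{[0,1]}(1-\E R_q^2)\dd\gamma(q)+\frac{N\lambda}2\E R_0^2
 =\frac N2\Bigl(\beta-\int\E R_q^2\,\nu(\mathrm dq)\Bigr).\qedhere
\]
\end{proof}

\subsection{Optimality conditions and the envelope}

\begin{proposition}\label{prop:hopf-lax}
Let $0<T\le1$, and let $\gamma_0\in\cA$ have quantile function $Q_0\le1-T$. For $0\le t<T$, write $r=T-t$ and
\[
 f(t)=\min_{\gamma\in\cA}\Bigl\{\Psi_t(\gamma)+\frac{\|Q-Q_0\|^2}{4r}\Bigr\}.
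\]
Every minimizer satisfies
\begin{equation}\label{eq:contact}
 Q(v)=Q_0(v)+r\,\Gamma(Q(v)),\qquad \Gamma'(Q(v))\le\frac1r\qquad(\lambda<v<\beta).
\end{equation}
The function $f$ is locally Lipschitz on $[0,T)$ and tends to $\Psi_T(\gamma_0)$ as $t\uparrow T$. For almost every $t$ and every minimizer at time $t$,
\begin{equation}\label{eq:envelope}
 f'(t)=-\frac14\int_\lambda^\beta\Var R_{Q(v)}\dd v .
\end{equation}
\end{proposition}

\begin{proof}
The set $\cA$ is compact in $L^1$ and the objective is continuous, so a minimizer $\gamma$ exists. Put
\[
 G_v(q)=\frac{(q-Q_0(v))^2}{4r}-\frac12\int_0^q\Gamma,
\]
and let $\hat q(v)$ be the smallest minimum point of $G_v$ on $[0,1]$. Let $\tilde\nu$ be the image of Lebesgue measure on $(\lambda,\beta)$ under $\hat q$, and let $\tilde\gamma\in\cA$ be the corresponding profile. Mixing the images of Lebesgue measure under $(Q_0,Q)$ and $(Q_0,\hat q)$ gives a coupling of $\nu_0$ with $(1-\varepsilon)\nu+\varepsilon\tilde\nu$. On the line, the quantile coupling has the least quadratic cost. By \eqref{eq:profile-derivative}, the objective at $(1-\varepsilon)\gamma+\varepsilon\tilde\gamma$ is therefore at most
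\[
 f(t)+\varepsilon\int_\lambda^\beta\bigl[G_v(\hat q(v))-G_v(Q(v))\bigr]\dd v+O_{N,\beta}(\varepsilon^2).
\]
Hence $Q(v)$ minimizes $G_v$ for almost every $v$. Now $2G_v'(q)=(q-Q_0(v))/r-\Gamma(q)$ is nonpositive at $q=0$. It is positive at $q=1$, since $1-Q_0\ge T\ge r$. Every minimum point of $G_v$ thus has $G_v'=0$ and $G_v''\ge0$, even if it lies at zero. This proves \eqref{eq:contact} for almost every $v$, and left-continuity extends it to all $v$.

By \eqref{eq:time-derivative}, the objectives are locally Lipschitz in $t$, uniformly in $\gamma$, and so is $f$. At a point of differentiability, $f'(t)$ equals the $t$-derivative of the objective at any minimizer. By \eqref{eq:contact}, this derivative is
\[
 -\frac14\int_\lambda^\beta\E R_{Q(v)}^2\dd v+\frac{\|Q-Q_0\|^2}{4r^2}
 =-\frac14\int_\lambda^\beta\bigl[\E R_{Q(v)}^2-\Gamma(Q(v))^2\bigr]\dd v .
\]
Finally, \eqref{eq:contact} gives $|Q-Q_0|\le r$. As $t\uparrow T$, the minimizers converge to $\gamma_0$ in $L^1$ and the penalty is at most $\beta r/4$. Thus $f(t)\to\Psi_T(\gamma_0)$.
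\end{proof}

\section{Concentration of the overlap}\label{sec:overlap}

We now bound the integral in \eqref{eq:envelope}. Fix $t>0$ and a minimizer $\gamma$ in Proposition~\ref{prop:hopf-lax}. For $\lambda<v<\beta$, set
\[
 M=Nr,\qquad p(v)=\Gamma(Q(v)),\qquad L_v=\frac{|\sigma-m_{Q(v)}|^2}N .
\]
The function $p$ is nondecreasing with values in $[0,1]$, and $\E L_v=1-p(v)$. We put $p=1$ on $[\beta,\infty)$. At $q=Q(v)$ we have $0\preceq vC_q\preceq H_q$, so $v^2\Tr C_q^2\le v\Tr(H_qC_q)\le\Tr H_q^2$. Together with \eqref{eq:basic} and \eqref{eq:contact}, this gives
\begin{equation}\label{eq:traces}
 \E\Tr(H_qC_q)\le\frac{N^2}{Mv},\qquad \E\Tr C_q^2\le\frac{N^2}{Mv^2}\qquad(q=Q(v)).
\end{equation}

\subsection{Averages over levels}
The first lemma and its method are due to Aronow and Lopatto \cite[Proposition~2.2]{AL}. It rests on the Brascamp--Lieb inequality \cite{BL}: under a probability density $e^{-V}$ on Euclidean space with $\nabla^2V\succ0$, every bounded smooth $\Theta$ satisfies $\Var\Theta\le\E[\nabla\Theta^T(\nabla^2V)^{-1}\nabla\Theta]$.

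\begin{lemma}\label{lem:average}
For every interval $I\subset(\lambda,\beta)$ of positive length,
\[
 \Var\Bigl(\frac1{|I|}\int_IL_v\dd v\Bigr)\le\frac4{M|I|\inf I}.
\]
\end{lemma}

\begin{proof}
Take as reference the law under which $J=\sqrt t\,\mathsf g$ and $Y$ is an independent Brownian motion, with counting measure for $\sigma$. Write $U_q=U(q,Z_q)$. Under the reference law, $\gamma\dd U_q=\gamma m_q\cdot\mathrm dY_q-\frac12\gamma^2|m_q|^2\dd q$. The Girsanov density of $Y$ is therefore the exponential of
\[
 \int_0^1\gamma\dd U_q=\beta U_1-\lambda U_0-\int_\lambda^\beta U_{Q(v)}\dd v .
\]
After multiplication by the tilt and the Gibbs weight, the density of $(J,Y,\sigma)$ is proportional to
\begin{equation}\label{eq:density}
 \exp\Bigl\{\beta a_\sigma\cdot Z_1-\int_\lambda^\beta U_{Q(v)}\dd v\Bigr\}.
\end{equation}

Fix $\sigma$ and put $\Theta=\frac12\int_I|\sigma-m_{Q(v)}|^2\dd v$. In $\Theta$ and in \eqref{eq:density}, round $Q(v)$ up to the grid $\{1/n,\dots,1\}$, without changing the function $U$. Both expressions then depend only on the vector $(J,Y_{1/n},\dots,Y_1)$, whose reference law is a nondegenerate Gaussian. Let $A_v\succeq0$ be the Hessian of $U_{Q(v)}$ in these coordinates. The conditional density given $\sigma$ has the form $e^{-V}$, with $\nabla^2V\succ\int_IA_v\dd v$.

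Let $\eta_v$ be the vector equal to $\sigma-m_{Q(v)}$ in the block $Y_{Q(v)}$ and to zero elsewhere. Since $m_{Q(v)}$ is the gradient of $U_{Q(v)}$ in that block, $\nabla\Theta=-\int_IA_v\eta_v\dd v$. For any vector $y$, Cauchy--Schwarz gives
\[
 (y\cdot\nabla\Theta)^2\le\bigl(y^T\nabla^2V\,y\bigr)\int_I\eta_v^TA_v\eta_v\dd v .
\]
Choosing $y=(\nabla^2V)^{-1}\nabla\Theta$ and applying Brascamp--Lieb, we obtain
\begin{equation}\label{eq:conditional}
 \Var(\Theta\mid\sigma)\le\int_I\E\bigl[(\sigma-m_{Q(v)})^TH_{Q(v)}(\sigma-m_{Q(v)})\bigm|\sigma\bigr]\dd v .
\end{equation}
The paths are continuous, the observables are bounded, and the exponent in \eqref{eq:density} grows at most linearly in $|J|+\sup_q|Y_q|$. Dominated convergence as $n\to\infty$ removes the rounding.

For signs $\tau_i$, the map $(J_{ij},Y_i,\sigma_i)\mapsto(\tau_i\tau_jJ_{ij},\tau_iY_i,\tau_i\sigma_i)$ preserves both the joint law and $\Theta$. Hence $\E[\Theta\mid\sigma]$ is constant. Averaging \eqref{eq:conditional} and using \eqref{eq:traces},
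\[
 \Var\Theta\le\int_I\E\Tr(H_{Q(v)}C_{Q(v)})\dd v\le\frac{N^2|I|}{M\inf I}.
\]
The average in the statement is $2\Theta/(N|I|)$.
\end{proof}

\subsection{From averages to the overlap}
Put $d(v)=\frac12\min\{v-\lambda,\beta-v\}$, so that $d(v)<v/2$.

\begin{lemma}\label{lem:overlap}
For $\lambda<v<\beta$ and $0<\delta\le d(v)$,
\[
 (\Var R_{Q(v)})^{1/2}\le10(Mv\delta)^{-1/2}+p(v+\delta)-p(v-\delta).
\]
\end{lemma}

\begin{proof}
Let $L_-$ and $L_+$ be the averages of $L_s$ over $(v-\delta,v)$ and $(v,v+\delta)$. By Lemma~\ref{lem:average},
\begin{equation}\label{eq:two-averages}
 \Var L_\pm\le\frac8{Mv\delta},\qquad 0\le\E(L_--L_+)\le p(v+\delta)-p(v-\delta).
\end{equation}
Write $q=Q(v)$, and let a superscript $i$ indicate that $\sigma$ is replaced by $\sigma^i$. For $s<v$, expanding $|\sigma^1-\sigma^2|^2$ around $m_{Q(s)}$ gives
\[
 R_q=1-\frac{L_s^1+L_s^2}2+\Xi_s,\qquad
 \Xi_s=\frac{(\sigma^1-m_{Q(s)})\cdot(\sigma^2-m_{Q(s)})}N .
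\]
Average this identity over $s\in(v-\delta,v)$, and let $\Xi$ be the average of $\Xi_s$. Each $L_-^i$ has the law of $L_-$, so
\begin{equation}\label{eq:split}
 (\Var R_q)^{1/2}\le(\Var L_-)^{1/2}+(\E\,\Xi^2)^{1/2}.
\end{equation}

Let $\Delta_s=m_q-m_{Q(s)}$. By conditional independence of the replicas,
\[
 N(\E_q\Xi_s^2)^{1/2}=\|C_q+\Delta_s\Delta_s^T\|_{\mathrm F}\le\|C_q\|_{\mathrm F}+|\Delta_s|^2,
\]
where $\|\cdot\|_{\mathrm F}$ is the Frobenius norm. We also have $N\E_qL_s=\Tr C_q+|\Delta_s|^2$. On the other side, $N\E_qL_+\le\Tr C_q$, because further conditioning reduces the mean square error. Thus $|\Delta_s|^2\le N\E_q(L_s-L_+)$, and Minkowski's inequality gives
\[
 (\E_q\Xi^2)^{1/2}\le N^{-1}\|C_q\|_{\mathrm F}+\E_q(L_--L_+).
\]
Take $L^2$ norms and use \eqref{eq:traces} to obtain
\[
 (\E\,\Xi^2)^{1/2}\le(Mv^2)^{-1/2}+\bigl(\E(L_--L_+)^2\bigr)^{1/2}.
\]
The lemma follows from \eqref{eq:two-averages} and \eqref{eq:split}, since $\delta\le v$ and $3\sqrt8+1<10$.
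\end{proof}

\begin{proposition}\label{prop:defect}
We have
\[
 \int_\lambda^\beta\Var R_{Q(v)}\dd v
 \le CM^{-3/4}\lambda^{-1/2}+CM^{-2/3}\int_\lambda^\infty v^{-4/3}p(v)^{2/3}\dd v .
\]
\end{proposition}

\begin{proof}
Let
\[
 p^*(v)=\sup_{0<\delta\le d(v)}\frac{p(v+\delta)-p(v-\delta)}\delta
\]
for $\lambda<v<\beta$, and let $p^*=0$ elsewhere. For $v\in[\rho,2\rho]$, this is at most twice the Hardy--Littlewood maximal function of the measure $\mathrm dp$ restricted to $(\lambda,3\rho)$. That measure has mass at most $p(3\rho)$. By the weak-type inequality, the set $\{p^*>y\}\cap[\rho,2\rho]$ has length at most $\min\{\rho,Cp(3\rho)/y\}$. Integration in $y$ gives
\begin{equation}\label{eq:maximal}
 \int_\rho^{2\rho}p^*(v)^{2/3}\dd v\le C\rho^{1/3}p(3\rho)^{2/3}.
\end{equation}

Apply Lemma~\ref{lem:overlap} with $\delta=\min\{d(v),(Mv\,p^*(v)^2)^{-1/3}\}$. Then $\delta p^*(v)\le(Mv\delta)^{-1/2}$, so the variance is at most $121/(Mv\delta)$. It is also at most one. Since $\min\{1,y\}\le y^{3/4}$, for almost every $v$ we get
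\[
 \Var R_{Q(v)}\le C\bigl(Mv\,d(v)\bigr)^{-3/4}+C\Bigl(\frac{p^*(v)}{Mv}\Bigr)^{2/3}.
\]
For the first term, scaling shows that
\[
 \int_\lambda^\infty\bigl(v(v-\lambda)\bigr)^{-3/4}\dd v+\int_0^\beta\bigl(v(\beta-v)\bigr)^{-3/4}\dd v
 \le C(\lambda^{-1/2}+\beta^{-1/2})\le C\lambda^{-1/2}.
\]
For the second, sum over $\rho=2^j\lambda$, $j\ge0$. By \eqref{eq:maximal} and monotonicity of $p$, the interval $[\rho,2\rho]$ contributes at most
\[
 CM^{-2/3}\rho^{-1/3}p(3\rho)^{2/3}\le CM^{-2/3}\int_{3\rho}^{6\rho}v^{-4/3}p(v)^{2/3}\dd v .\qedhere
\]
\end{proof}

\subsection{The comparison at every temperature}
Insert $p\le1$ in Proposition~\ref{prop:defect} and integrate \eqref{eq:envelope}. Both $r^{-3/4}$ and $r^{-2/3}$ are integrable at zero, so we obtain the following bound for every endpoint $(T,\gamma_0)$.

\begin{corollary}\label{cor:rough}
In the setting of Proposition~\ref{prop:hopf-lax}, the function $f$ is nonincreasing and
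\[
 0\le f(0)-\Psi_T(\gamma_0)\le C\bigl(N^{-3/4}\lambda^{-1/2}+N^{-2/3}\lambda^{-1/3}\bigr).
\]
\end{corollary}

\begin{proof}[Proof of \eqref{eq:rough}]
Let $\lambda>0$, and take $T=1$ and $\gamma_0\equiv\beta$, so that $Q_0=0$. By \eqref{eq:endpoints}, the difference in Corollary~\ref{cor:rough} is $E_\beta(\lambda)-\psi_{N,\beta}(\lambda)$. It is at most $\beta/4$ by \eqref{eq:envelope}.

Put $\lambda_1=N^{-1/2}$. If $\lambda\ge\lambda_1$, the corollary gives the bound $CN^{-2/3}\lambda^{-1/3}\le C\lambda_1$. If $\lambda<\lambda_1$, we need only the bound $C\lambda_1$, and we may assume $\lambda_1<\beta$. Jensen's inequality and Gaussian concentration, with squared Lipschitz constant $(N-1)/2$, give
\[
 \psi_{N,\beta}(\lambda)\ge\psi_{N,\beta}(0)\ge\psi_{N,\beta}(\lambda_1)-\lambda_1/4 .
\]
Since $E_\beta(\lambda)\le E_\beta(\lambda_1)$, the estimate at $\lambda_1$ suffices. The case $\lambda=0$ follows by letting $\lambda\downarrow0$, because $\cP$ is continuous in $L^1$.
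\end{proof}

\section{The scalar problem near its minimizer}\label{sec:scalar}

From now on, fix $\beta_0>1$ and let $\beta_0\le\beta<\infty$. This section proves the two facts about the scalar functional that we need.

\begin{proposition}\label{prop:scalar}
There is $\lambda_0\in(0,1/2]$, depending only on $\beta_0$, such that
\begin{equation}\label{eq:fifth}
 c\lambda^5\le E_\beta(\lambda)-E_\beta(0)\le C\lambda^5\qquad(0<\lambda\le\lambda_0).
\end{equation}
Moreover, the quantile function of every profile $\gamma$ satisfies
\begin{equation}\label{eq:quantile}
 Q(v)\le Cv+C\bigl(\cP(\gamma)-E_\beta(0)\bigr)^{1/5}\qquad(0<v<\beta).
\end{equation}
\end{proposition}

We use Lemma~\ref{lem:pde} with $N=1$ and $J=0$, so that $U=u$. Write
\[
 m=u_x,\qquad h=u_{xx},\qquad w=-u_{xxx},
\]
and let $m_q,h_q,w_q$ be their values at $(q,Y_q)$. The function $u$ is even in $x$, $|m|\le1$, and $h\ge0$. Differentiating \eqref{eq:parisi} gives
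\begin{equation}\label{eq:scalar-pde}
 \cL m=0,\qquad \cL h=-\gamma h^2,\qquad \cL w=-3\gamma hw .
\end{equation}
With $\Gamma(q)=\E m_q^2$ and $b(q)=\E h_q$, It\^o's formula gives
\begin{equation}\label{eq:scalar-ito}
 \Gamma'=\E h_q^2,\qquad \Gamma''=\E w_q^2-2\gamma\,\E h_q^3,\qquad b'=-\gamma\Gamma',
\end{equation}
where the last two identities hold almost everywhere.

Let $\Gamma_*$ and $b_*$ correspond to $\gamma_*$. By \eqref{eq:variation} and minimality,
\begin{equation}\label{eq:optimality}
 \int_0^1(\gamma-\gamma_*)(q)\,(\Gamma_*(q)-q)\dd q\ge0\qquad\text{for every profile }\gamma .
\end{equation}
Taking $\gamma=\beta\1_{[s,1]}$ shows that $s\mapsto\int_s^1(\Gamma_*(q)-q)\dd q$ attains its minimum at every point of $\supp\mathrm d\gamma_*$. By \eqref{eq:support}, it is constant on $[0,q_\beta]$. Therefore
\begin{equation}\label{eq:marginal}
 \Gamma_*(q)=q,\qquad \Gamma_*'(q)=1,\qquad b_*(q)=1-\int_0^q\gamma_*\qquad(0\le q\le q_\beta),
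\end{equation}
where we used $b_*(0)^2=\Gamma_*'(0)$. Formula \eqref{eq:derivatives} at $q=0$ now reads
\[
 1=b_*(0)=\int_{[0,1]}(1-q)\dd\gamma_*(q)=\int_0^1\gamma_*(q)\dd q .
\]
In particular,
\begin{equation}\label{eq:mass}
 \gamma_*(1/2)\le2,\qquad q_\beta\ge1-\beta_0^{-1},\qquad 0\le b_*\le1 .
\end{equation}

\subsection{Linear growth of the minimizer}
We begin with the usual smoothing estimate, which makes the constants independent of $\beta$.

\begin{lemma}\label{lem:smoothing}
Suppose that $\gamma\le2$ on $[0,S)$, where $1/2\le S\le1$. Then $\|h(q,\cdot)\|_\infty\le C(S-q)^{-1/2}$ for $q<S$, and $h,w,w_x$ are bounded by $C$ on $[0,1/4]\times\R$.
\end{lemma}

\begin{proof}
Let $M_j(q)=\|\partial_x^jm(q,\cdot)\|_\infty$. Apply Duhamel's formula to $\partial_qm+\frac12m_{xx}=-\gamma mm_x$, and place one derivative on the heat kernel. For $q<S'\le S$, this gives
\[
 M_j(q)\le\frac{M_{j-1}(S')}{\sqrt{S'-q}}+2\int_q^{S'}\frac{\|\partial_x^{j-1}(mm_x)(s,\cdot)\|_\infty}{\sqrt{s-q}}\dd s .
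\]
For $j=1,2,3$, the norm in the integral is at most $M_1$, $M_2+M_1^2$, and $M_3+3M_1M_2$, respectively. Suppose the lower derivatives are bounded by $C$ on $[0,S']$. Substituting the inequality into itself once removes the singularity of the kernel, and Gronwall's inequality gives $M_j(q)\le C(S'-q)^{-1/2}$. Start from $M_0\le1$ and take $S'=S$, $2/5$, $3/10$ in turn.
\end{proof}

The next bounds are part of \cite[Lemma~7.2]{AL}. In place of the barrier construction used there, we prove a variant of the inequality $|w|\ge2\gamma|m|h$ from \cite{Lopatto} whose coefficient does not vanish with $\gamma$.

\begin{lemma}\label{lem:linear}
There are $0<k\le1\le K$ and $0<q_0\le\min\{1/4,1-\beta_0^{-1}\}$, depending only on $\beta_0$, such that $kq\le\gamma_*(q)\le Kq$ on $[0,q_0]$.
\end{lemma}

\begin{proof}
All quantities in this proof refer to $\gamma_*$. Let $S=\sup\{q:\gamma_*(q)\le2\}$, which is at least $1/2$, and define
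\[
 \kappa(q)=\Bigl(1+\int_{\min\{q,S\}}^S\|h(s,\cdot)\|_\infty\dd s\Bigr)^{-1},\qquad \zeta=w-\kappa mh .
\]
Lemma~\ref{lem:smoothing} gives $c\le\kappa\le1$. By \eqref{eq:scalar-pde}, $\cL(mh)=-\gamma_*mh^2-hw$, and hence
\[
 \cL\zeta-(\kappa-3\gamma_*)h\zeta=mh\bigl[\kappa(\kappa-2\gamma_*)h-\kappa'\bigr].
\]
The bracket is nonpositive: for $q<S$ we have $\kappa'\ge\kappa^2h$, and for $q>S$ we have $\kappa'=0$ and $\kappa<2\gamma_*$. Also $mh\ge0$ for $x\ge0$. On the boundary of this half-strip, $\zeta(q,0)=0$ and $\zeta(1,x)=(2\beta-1)mh\ge0$. The Feynman--Kac formula, for the diffusion stopped at zero, gives $\zeta\ge0$ for $x\ge0$. By parity,
\begin{equation}\label{eq:ghs}
 |w|\ge c|m|h .
\end{equation}

For almost every $q\le\min\{1/4,1-\beta_0^{-1}\}$, equations \eqref{eq:scalar-ito} and \eqref{eq:marginal} give the identity of \cite{ACproperties},
\[
 \gamma_*(q)=\frac{\E w_q^2}{2\E h_q^3}.
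\]
Here $1\le\E h_q^3\le C$, because $\E h_q^2=1$ and $h\le C$. Lemma~\ref{lem:smoothing} also gives $|w_q|\le C|Y_q|\le C(|B_q|+2q)$. Thus $\gamma_*(q)\le Kq$. It follows that $\E(h_q-1)^2=2(1-b_*(q))\le Kq^2$. Since $|m_q|\le1$,
\[
 (\E m_q^2h_q^2)^{1/2}\ge(\E m_q^2)^{1/2}-\bigl(\E(h_q-1)^2\bigr)^{1/2}\ge\sqrt q-\sqrt K\,q\ge\tfrac12\sqrt q
\]
when also $q\le1/(4K)$. Now \eqref{eq:ghs} gives $\gamma_*(q)\ge kq$. By right-continuity, both bounds hold everywhere on a slightly shorter interval.
\end{proof}

\subsection{A time change of the optimal martingale}
Let $\Phi$ be the Legendre transform of $u(1,\cdot)$, which is bounded on $[-1,1]$. Let $W$ be a Brownian motion and $n$ a continuous $[-1,1]$-valued martingale in a common filtration. Set
\[
 \cJ(n,W)=\E\bigl[n_1W_1-\Phi(n_1)\bigr].
\]
The following representation underlies Mourrat's un-inverted Parisi formula \cite{MourratUn}.

\begin{lemma}\label{lem:dual}
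For every profile $\gamma$,
\[
 \cP(\gamma)\ge\cJ(n,W)+\frac12\int_0^1\gamma(q)\,(\E n_q^2-q)\dd q .
\]
Equality holds for the pair $(m,B)$ associated with $\gamma$.
\end{lemma}

\begin{proof}
Let $Y_q=W_q+\int_0^q\gamma(s)n_s\dd s$. The drift of $u(q,Y_q)$ is $\gamma(nu_x-\frac12u_x^2)\le\frac12\gamma n^2$. At the terminal time, $u(1,Y_1)\ge n_1Y_1-\Phi(n_1)$. Since $\E n_1Y_1=\E n_1W_1+\int\gamma\,\E n_q^2\dd q$, we obtain $u(0,0)\ge\cJ(n,W)+\frac12\int\gamma\,\E n_q^2\dd q$. Both inequalities are equalities when $n_q=u_x(q,Y_q)$.
\end{proof}

\begin{lemma}\label{lem:time-change}
Let $I\subset[0,q_\beta]$ be an open interval of length $\ell$, and let $0<\delta\le1$. Suppose that $\gamma(q)-\gamma_*(s)\ge\delta$ for all $q,s\in I$, or that $\gamma(q)-\gamma_*(s)\le-\delta$ for all $q,s\in I$. Then
\[
 \cP(\gamma)-E_\beta(0)\ge\frac{\delta^2\ell^3}{128}.
\]
\end{lemma}

\begin{proof}
Put $\varepsilon=\delta\ell/8$ and $\varphi(q)=\pm\varepsilon\operatorname{dist}(q,\R\setminus I)$, with the plus sign in the first case and the minus sign in the second. Then $\theta(q)=q+\varphi(q)$ is an increasing piecewise linear bijection of $[0,1]$. It maps $I$ onto itself and fixes all other points. With $(m,B)$ the pair associated with $\gamma_*$, define
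\[
 n_q=m_{\theta(q)},\qquad W_q=\int_0^{\theta(q)}\theta'(\theta^{-1}(s))^{-1/2}\dd B_s .
\]
In the time-changed filtration, $n$ is a martingale and $W$ is a Brownian motion. By \eqref{eq:marginal}, $\E n_q^2=\Gamma_*(q)+\varphi(q)$ for every $q$. Lemma~\ref{lem:dual} and \eqref{eq:optimality} therefore give
\[
 \cP(\gamma)-\cP(\gamma_*)\ge\cJ(n,W)-\cJ(m,B)+\frac12\int_0^1\gamma\varphi\dd q .
\]

The terminal value $n_1=m_1=\int_0^1h_s\dd B_s$ has not changed, so the terms containing $\Phi$ cancel. It\^o's isometry and the substitution $s=\theta(q)$ give
\begin{align*}
 \cJ(n,W)-\cJ(m,B)&=\int_0^1b_*(\theta)\bigl(\sqrt{\theta'}-\theta'\bigr)\dd q\\
 &=\frac12\int_0^1\bigl(b_*(\theta(q))-b_*(q)\bigr)\dd q-\frac12\int_0^1b_*(\theta)\bigl(\sqrt{\theta'}-1\bigr)^2\dd q .
\end{align*}
We have $b_*'=-\gamma_*$ on $I$, $b_*\le1$, and $|\sqrt{\theta'}-1|\le|\varphi'|$. Hence
\begin{align*}
 \cP(\gamma)-\cP(\gamma_*)
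 &\ge\frac12\int_I\int_q^{\theta(q)}\bigl(\gamma(q)-\gamma_*(s)\bigr)\dd s\dd q-\frac12\int_I(\varphi')^2\dd q\\
 &\ge\frac{\delta\varepsilon\ell^2}8-\frac{\varepsilon^2\ell}2=\frac{\delta^2\ell^3}{128}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:scalar}]
Take $\lambda_0=kq_0$.

\medskip
\emph{Step 1: The lower bounds.}
If $\gamma\ge\lambda$, then Lemmas~\ref{lem:linear} and~\ref{lem:time-change}, with $I=(0,\lambda/(2K))$ and $\delta=\lambda/2$, give the lower bound in \eqref{eq:fifth}.

For \eqref{eq:quantile}, put $S=\min\{Q(v),q_0\}$. Since $Q(v)\le S/q_0$, it is enough to bound $S$, and we may assume $S\ge4v/k$. On $I=(S/2,S)$ we then have $\gamma<v\le kS/4$ and $\gamma_*\ge kS/2$. Lemma~\ref{lem:time-change} with $\delta=kS/4$ gives $\cP(\gamma)-E_\beta(0)\ge cS^5$, as required.

\medskip
\emph{Step 2: The upper bound.}
As in \cite{AL}, we test with $\gamma=\max\{\lambda,\gamma_*\}$. Put $S=\lambda/k\le q_0$. The two profiles agree on $[S,1]$, so their solutions agree at time $S$. On $[0,S]$ both profiles are at most $KS$, and Lemma~\ref{lem:smoothing} applies to both solutions. If the two diffusions are driven by the same Brownian motion, they differ by at most $2KS^2$ at time $S$. Since $h(S,\cdot)^2$ is $C$-Lipschitz,
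\[
 \Gamma'(S)\le\Gamma_*'(S)+CS^2=1+CS^2 .
\]
By \eqref{eq:scalar-ito}, $\Gamma''\ge-CS$ on $[0,S]$. Thus $\Gamma'\le1+CS^2$ and $\Gamma(q)-q\le CS^3$ on that interval. Apply Lemma~\ref{lem:dual} to both profiles, each time with the pair associated with $\gamma$. This gives
\[
 \cP(\gamma)-\cP(\gamma_*)\le\frac12\int_0^S(\gamma-\gamma_*)(q)\,(\Gamma(q)-q)\dd q\le C\lambda S^4\le C\lambda^5 .\qedhere
\]
\end{proof}

\section{The refined comparison}\label{sec:refined}

Corollary~\ref{cor:rough} used only $p\le1$. To remove the factor $\lambda^{-1/3}$, it suffices to bound $p(v)$ by a power of $v$ larger than $1/2$. We obtain such a bound by applying the corollary itself at an intermediate time.

\begin{proof}[Proof of \eqref{eq:sharp}]
Let $N^{-1/6}\le\lambda\le\lambda_0$. Since $N^{-1}\le\lambda^6$, the error in Corollary~\ref{cor:rough} is at most $C\lambda^3$.

Let $f$ be the function of Proposition~\ref{prop:hopf-lax} for $T=1$ and $Q_0=0$. It decreases from $E_\beta(\lambda)$ to $\psi_{N,\beta}(\lambda)$. Fix $0<t<1$, put $r=1-t$, and let $\gamma$ be a minimizer at time $t$. By \eqref{eq:contact}, its quantile function is $Q=rp\le1-t$. The pair $(t,\gamma)$ is therefore an admissible endpoint in Proposition~\ref{prop:hopf-lax}. Corollary~\ref{cor:rough}, applied to this endpoint, provides $\bar\gamma\in\cA$, with quantile function $\bar Q$, such that
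\[
 \Psi_0(\bar\gamma)+\frac{\|\bar Q-rp\|^2}{4t}\le\Psi_t(\gamma)+C\lambda^3 .
\]
Add $r\|p\|^2/4=\|Q\|^2/(4r)$ to both sides. The right side becomes $f(t)+C\lambda^3$, and $f(t)\le E_\beta(\lambda)\le E_\beta(0)+C\lambda^5$. On the left, use \eqref{eq:endpoints} and the identity
\[
 \frac{(\bar Q-rp)^2}t+rp^2=\bar Q^2+\frac rt(\bar Q-p)^2,
\]
which holds because $r+t=1$. We obtain
\begin{equation}\label{eq:restart}
 \bigl(\cP(\bar\gamma)-E_\beta(0)\bigr)+\frac r{4t}\|\bar Q-p\|^2\le C\lambda^3 .
\end{equation}
Both terms on the left are nonnegative, so each is at most $C\lambda^3$.

Let $\lambda<v<1/2$. Average the nondecreasing function $p$ over $(v,2v)$, and apply \eqref{eq:quantile} to $\bar\gamma$. Together with \eqref{eq:restart}, this gives
\[
 p(v)\le\bar Q(2v)+v^{-1/2}\|\bar Q-p\|
 \le C\Bigl(v+\lambda^{3/5}+\frac{\lambda^{3/2}}{\sqrt{rv}}\Bigr)
 \le C\Bigl(v^{3/5}+\frac v{\sqrt r}\Bigr).
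\]
Since $p\le1$, it follows that $p(v)\le C\min\{1,v/\sqrt r\}^{3/5}$ for every $v>\lambda$. Hence
\[
 \int_\lambda^\infty v^{-4/3}p(v)^{2/3}\dd v
 \le Cr^{-1/6}\int_0^\infty y^{-4/3}\min\{1,y\}^{2/5}\dd y\le Cr^{-1/6}.
\]
Proposition~\ref{prop:defect}, formula \eqref{eq:envelope}, and $\lambda^{-1/2}\le N^{1/12}$ now give
\[
 -f'(t)\le CN^{-2/3}\bigl(r^{-3/4}+r^{-5/6}\bigr)
\]
for almost every $t$. Integration over $(0,1)$ proves \eqref{eq:sharp} and completes the proof of Theorem~\ref{thm:comparison}.
\end{proof}

\section{Fluctuations and upper tails}\label{sec:fluctuations}

It remains to turn the moment estimates into the stated bounds. The arguments in this section follow \cite[Sections~5--7]{AL}. Write
\[
 X=X_{N,\beta},\qquad \Delta=E_\beta(0)-\frac{\E X}N,\qquad
 \Lambda(\lambda)=\log\E e^{\lambda(X-NE_\beta(0))}.
\]
For finite $\beta$, we have $\Lambda(\lambda)=N\lambda\,[\psi_{N,\beta}(\lambda)-E_\beta(0)-\lambda/(4N)]$. By Theorem~\ref{thm:comparison} and \eqref{eq:fifth}, there are $c_1,C_1>0$ and $A\ge1$, depending only on $\beta_0$, such that
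\begin{equation}\label{eq:window}
 \begin{aligned}
 \Lambda(\lambda)&\le C_1N\lambda^6&&(0<\lambda\le\lambda_0),\\
 \Lambda(\lambda)&\ge c_1N\lambda^6&&(\lambda_N\le\lambda\le\lambda_0),\qquad\text{where }\lambda_N=AN^{-2/15}.
 \end{aligned}
\end{equation}

\subsection{Convexity and log-concavity}
Chen proved that $\lambda^{-1}\log\E e^{\lambda F(g)}$ is convex in $\lambda$ when $F$ is convex and $g$ is a standard Gaussian vector \cite[Theorem~1]{Chen}. We need this only for Lipschitz $F$ and $\lambda>0$. In that case the Bou\'e--Dupuis formula \cite{BD} writes the quantity as the supremum over adapted $\alpha$ of
\[
 \E\Bigl[F\Bigl(B_1+\lambda\int_0^1\alpha_s\dd s\Bigr)-\frac\lambda2\int_0^1|\alpha_s|^2\dd s\Bigr],
\]
and each of these expressions is convex in $\lambda$. Thus $\Lambda(\lambda)/\lambda$ extends to a convex function on $[0,\infty)$. Its value at zero is $-N\Delta$, and its slope there is $\frac12\Var X$.

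The second tool is a version of \cite[Proposition~5.1]{AL}.

\begin{lemma}\label{lem:log-concave}
There are absolute constants $c_0,C_0>0$ such that $\E e^{\lambda(X-\E X)}\le C_0$ whenever $\lambda^2(\Var X+\beta^{-2})\le c_0$.
\end{lemma}

\begin{proof}
Let $X'$ be the sum of $X$ and an independent exponential variable of rate $\beta$. The density of $X'$ at $y$ is
\[
 \beta e^{-\beta y}\,\E\bigl[e^{\beta X}\1_{\{X\le y\}}\bigr]
 =\beta e^{-\beta y}\sum_\sigma\E\bigl[e^{\beta H_N(\sigma)}\1_{\{X\le y\}}\bigr].
\]
The sign changes $g_{ij}\mapsto\tau_i\tau_jg_{ij}$ show that all terms of the sum are equal. Since $X$ is convex in $g$, each term is the integral over $g$ of a log-concave function of $(g,y)$. Such marginals are log-concave by Pr\'ekopa's theorem \cite{Prekopa}, so $X'$ has a log-concave density. Borell's lemma \cite{Borell} then gives $\Prob\{|X'-\E X'|\ge s(\Var X')^{1/2}\}\le2e^{-cs}$ for $s\ge0$, with absolute $c$. The claim follows because $\Var X'=\Var X+\beta^{-2}$ and, by Jensen's inequality, $\E e^{\lambda(X-\E X)}\le\E e^{\lambda(X'-\E X')}$.
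\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\beta<\infty$, and take $N$ so large that $2\lambda_N\le\lambda_0$. By \eqref{eq:rough}, $\Delta\ge0$.

\medskip
\emph{Step 1: The upper bounds.}
Convexity at the points $0,\lambda_N,2\lambda_N$ and \eqref{eq:window} give
\[
 -N\Delta\ge\frac{2\Lambda(\lambda_N)}{\lambda_N}-\frac{\Lambda(2\lambda_N)}{2\lambda_N}\ge-32C_1N\lambda_N^5 .
\]
Thus $\Delta\le CN^{-2/3}$. The tangent at zero gives
\begin{equation}\label{eq:tangent}
 \frac{\lambda\Var X}{2N}\le\Delta+C_1\lambda^5\qquad(0<\lambda\le\lambda_0).
\end{equation}
At $\lambda=\lambda_N$, this yields $\Var X\le CN^{7/15}$.

\medskip
\emph{Step 2: The lower bounds.}
Since $\Delta\ge0$,
\[
 \log\E e^{\lambda_N(X-\E X)}\ge\Lambda(\lambda_N)\ge c_1N^{1/5}>\log C_0
\]
for large $N$. Lemma~\ref{lem:log-concave} forces $\Var X+\beta^{-2}>c_0\lambda_N^{-2}$, and so $\Var X\ge cN^{4/15}$. Now use \eqref{eq:tangent} with $\lambda=\varepsilon N^{-11/60}$ to get
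\[
 \Delta\ge(c\varepsilon-C_1\varepsilon^5)N^{-11/12}.
\]
A small fixed $\varepsilon$ gives the remaining bound.

\medskip
\emph{Step 3: Zero temperature.}
For every realization of the couplings,
\begin{equation}\label{eq:soft-max}
 0\le X_{N,\beta}-X_{N,\infty}\le\frac{N\log2}\beta .
\end{equation}
Take expectations, divide by $N$, and let $N\to\infty$. This shows that $|E_\beta(0)-E_\infty(0)|\le\beta^{-1}\log2$. The constants in Steps~1 and~2 depend only on $\beta_0$, so \eqref{eq:main} passes to the limit $\beta\to\infty$ at fixed $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tails}]
By \eqref{eq:soft-max} and $E_\beta(0)\to E_\infty(0)$, the bounds \eqref{eq:window} also hold for $\beta=\infty$. For small $x$, Markov's inequality with $\lambda=(x/(2C_1))^{1/5}$ bounds the probability by
\[
 e^{\Lambda(\lambda)-N\lambda x}\le e^{-N\lambda x/2}=e^{-cNx^{6/5}}.
\]

For the lower bound, take $\lambda=(2x/c_1)^{1/5}$. Choose the constants in the theorem so that $\lambda_N\le\lambda\le\lambda_0/2$ and $c_1N\lambda^6\ge\log4$. By the Paley--Zygmund inequality, the event
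\[
 \lambda\bigl(X-NE_\beta(0)\bigr)\ge\Lambda(\lambda)-\log2
\]
has probability at least
\[
 \tfrac14e^{2\Lambda(\lambda)-\Lambda(2\lambda)}\ge e^{-64C_1N\lambda^6}\ge e^{-CNx^{6/5}}.
\]
Since $\Lambda(\lambda)-\log2\ge\frac12c_1N\lambda^6=N\lambda x$, this event implies $X\ge N(E_\beta(0)+x)$.
\end{proof}

\end{document}
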